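\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hk}{\mathbb H}
\newcommand{\Nd}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\Pth}{\mathcal P}
\newcommand{\Lp}{\mathcal L}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\begin{center}
{\Large\bf Combinatorial Bethe ansatz\\ and\\
periodic box-ball system with fermions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

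\begin{quotation}
{\small {\sc Abstract:}
We solve the periodic box-ball system associated with
$U_q(\widehat{\mathfrak{gl}}(M|N))$ for arbitrary rectangular boxes and
carriers. The local energy distribution maps each regular level set
bijectively onto a set of angle variables on which all time evolutions are
translations. Regularity allows vacancy numbers to vanish, and it is shown to
be necessary as well as sufficient for the carriers to remain unique. We
obtain the number of states, the fundamental periods and, for row shaped
boxes, a theta function solution. Of two conjectures made by Kuniba and
Sakamoto for $\widehat{\mathfrak{sl}}_2$, one follows and the other is
disproved.}
\end{quotation}

\section{Introduction}

Rigged configurations were introduced by Kerov, Kirillov and Reshetikhin (KKR)
\cite{KKR} as labels for solutions of the Bethe equation. Their bijection with
highest paths, extended to rectangular tableaux in \cite{KSS}, linearizes the
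box-ball system on an infinite lattice \cite{KOSTY}. On a ring, the
corresponding result for spin $\frac12$ is due to Kuniba, Takagi and
Takenouchi \cite{KTT}.

Kuniba and Sakamoto \cite{KS} read the KKR map for $\widehat{\mathfrak{sl}}_2$
off a table of local energies (Theorem 2.2 there; see \cite{Sa1} for the proof
and \cite{Sa2} for higher rank). They also linearized the periodic system on
$B_s^{\ot L}$, provided that all vacancy numbers are positive (Theorem 3.11).
They conjectured that their theta function solution persists for boxes of
unequal capacities, and that the ring can always be cut without cutting a
soliton. For $\widehat{\mathfrak{sl}}_n$, a conjectural theory of the periodic
system was developed in \cite{KTn,KT}. Box-ball systems with fermionic balls
have been studied on the infinite lattice \cite{HI,RS}, and the underlying
crystals were constructed in \cite{BKK,KO}. We know of no earlier solution of
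the periodic system with fermions.

Here we treat $M\ge1$ even and $N\ge0$ odd letters and any product
$B^{r_1,s_1}\ot\cdots\ot B^{r_L,s_L}$. The setting of \cite{KS} is $M=2$,
$N=0$, $r_k=1$, $s_k=s$. Each string type $\nu$ has a multiplicity $m_\nu$ and
a vacancy number $p_\nu$, and we replace the hypothesis $p_\nu\ge1$ by
\begin{equation}\label{eq:reg}
p_\nu+m_\nu>0\qquad\text{for all string types }\nu .
\end{equation}
Under (\ref{eq:reg}), all time evolutions are well defined and the local
energies linearize them (Theorem \ref{th:main}). Conversely, if the carriers
remain unique along the orbit of a path containing every letter, then
(\ref{eq:reg}) holds after a Weyl group transformation (Theorem
\ref{th:sharp}). Our direct scattering map uses no cut. This is essential,
since the cutting conjecture is false (Example \ref{ex:cut}). The theta
function formula for unequal capacities is a special case of Theorem
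\ref{th:theta}.

As an illustration take $\mathfrak{gl}(2|1)$, write $3$ for the odd letter,
and use a carrier of capacity two:
\[
3213111\to1132311\to1111332\to3211131\to1132113\to3111321\to\cdots .
\]
The period is $35$, and by Example \ref{ex:35} this orbit is a whole level
set. One of the vacancy numbers attached to the odd letter is zero here, so
the weaker hypothesis is already needed.

The KKR algorithm only works at one end of the riggings. By the evacuation
theorem of \cite{KSS}, a path can therefore be decoded from either end, and we
compare the two decodings of a spliced rigged configuration. This argument was
suggested by the theory of closing maps in symbolic dynamics \cite{LM}. Odd
letters produce a number of partitions that grows with the length of the path,
and we have to show that all but boundedly many of them are frozen.

Section \ref{sec:kkr} develops these tools for finite paths. Section
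\ref{sec:per} applies them to the periodic system, and section \ref{sec:sum}
sums up. Definitions and quoted results are collected in Appendices
\ref{app:R} and \ref{app:rc}.

\section{Local energy and the KKR bijection}\label{sec:kkr}

See Appendix \ref{app:R} for paths $w$, their shapes $\la(w)$ and labels,
ballot paths, and the paths $w^-$ and $w^*$. The facts (B1)--(B5) are stated
in Appendix \ref{app:rc}. We write $|w|$ for the number of letters and $b^n$
for $b^{\ot n}$. A {\em segment} is a product of consecutive boxes.

Functions $f=(f_{a,l})_{a,l\ge1}$ are extended by zero to $a=0$ and $l=0$. Put
\begin{gather*}
(\sC f)_{a,l}=2f_{a,l}-f_{a-1,l}-f_{a+1,l},\qquad
(\sD f)_{a,l}=2f_{a,l}-f_{a,l-1}-f_{a,l+1},\\
\partial f=(-\sC f,\sD f),\qquad h^{r,s}_{a,l}=\delta_{a,r}\min(l,s).
\end{gather*}
Let $\sigma(w)$ be the sum of $h^{r,s}$ over the types $(r,s)$ of the boxes of
$w$. Let $\mu^{(1)},\mu^{(2)},\ldots$ be the configuration of $w$ and
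$E_{a,l}(w)=\sum_i\min(l,\mu^{(a)}_i)$. The vacancy numbers and multiplicities
are
\[
z(w)=(p(w),m(w))=(\sigma(w),0)+\partial E(w).
\]
Since $\sC$ and $\sD$ commute,
\begin{equation}\label{eq:Q}
(\sD p+\sC m)_{a,l}=\text{the number of boxes of type }(a,l).
\end{equation}
By (\ref{eq:bound}), strings occur only at the {\em nodes}
\[
\Nd=\{(a,l)\mid a<M\text{ or }l\le N\}.
\]
For $N=0$, conditions on the nodes $(a,N)$ below are void and $h^{r,N}=0$.

A {\em staircase} is a lattice walk with unit east and north steps. For
$\nu=(a,l)$, let $W_\nu(w)$ be the staircase from $0$ to $z_\nu(w)$ whose
north steps have as abscissae the riggings of the strings of length $l$ in
$\mu^{(a)}$. We also regard it as a word in the two kinds of steps. There is a
singular string at $\nu$ exactly when $W_\nu(w)$ ends with a north step.

By (B1), passing from $w$ to $w^-$ lowers each $E_\nu$ by $0$ or $1$ and
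changes each $p_\nu$ by at most $3$. It may delete a final north step of
$W_\nu$, then deletes or appends final east steps, and then may append a north
step. Thus it disturbs at most the last four steps. By (B3), removing a box
$v$ from the left likewise lowers $E_\nu$ by at most $|v|$ and disturbs at
most the first $4|v|$ steps.

For $v\in B^{r,s}$, let $\E(v;w)$ be the sum of the local energies $H$ met in
carrying $v$ through $w$ from left to right.

\begin{lemma}\label{le:add}
{\rm (i)} $\E(v;w)=E_{r,s}(v\ot w)$.

{\rm (ii)} For each $\nu$ there is a constant $C$, independent of $w,w'$, such
that
\[
|E_\nu(w\ot w')-E_\nu(w)-E_\nu(w')|\le C,
\]
and likewise for $z_\nu$. Moreover $W_\nu(w\ot w')$ begins with $W_\nu(w)$
less its last $C$ steps, and ends with $W_\nu(w')$ less its first $C$ steps.
\end{lemma}

\begin{proof}
By standardization we may work with ordinary paths in a large alphabet.

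(i) We may assume that $v\ot w$ is highest, so that $v$ is highest. Since $R$
fixes $v\ot v$ and $H(v\ot v)=0$, we have $\E(v;w)=\E(v;v\ot w)$. Now apply
(B4).

(ii) For $v\in B^{a,l}$ we have $\E(v;w\ot w')=\E(v;w)+\E(v';w')$, where $v'$
is the intermediate carrier. By (i), each term is within $al$ of the
corresponding $E_{a,l}$. This gives the estimates. Hence, while the letters of
$w'$ are appended one at a time, the length of $W_\nu$ never falls below
$|W_\nu(w)|-O(1)$. Each letter disturbs only the last four steps, so the claim
about the beginning follows. The claim about the end follows by (B3).
\end{proof}

Let $A>M$ and $K>N$ be integers. A path of shape $\la$ is {\em tame} if its
boxes have height $\le A$ and width $\le K$, its strings have length $\le K$,
and
\begin{equation}\label{eq:frozen}
\mu^{(a)}=(\la_{a+1},\la_{a+2},\ldots)\qquad(a\ge A).
\end{equation}
Tameness persists when $A$ and $K$ are enlarged. It implies
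\begin{equation}\label{eq:tail}
p_{a,l}=\min(l,\la_a)-\min(l,\la_{a+1})\qquad(a>A).
\end{equation}

Let $\alpha_i$ and $\beta_j$ count the letters $i$ and $\bar j$ in a path $b$.
Its weight is {\em strictly dominant} if $\alpha_1>\cdots>\alpha_M>0$ and
$\beta_1>\cdots>\beta_N>0$. In that case, for any path $u$ there is a product
$U$ of single letters such that $U\ot w$ is ballot for every segment $w$ of
$u\ot b^\infty$. It suffices to take $U$ ballot, with a shape that contains
the $M\times N$ rectangle and has large gaps $\la_a-\la_{a+1}$ $(a<M)$ and
$\la'_l-\la'_{l+1}$ $(l<N)$. As $\la(U\ot w)$ is $\la(w)$ with $|U|$ cells
added, these gaps of $\la(w)$ tend to infinity with $|w|$.

\begin{lemma}\label{le:tame}
Let $b$ have strictly dominant weight and let $u$ be any path. If $A$ and $K$
are large, all segments of $u\ot b^\infty$ are tame.
\end{lemma}

\begin{proof}
Let $c$ be four times the largest box size, and let $w$ be a minimal segment
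that is not tame. It has at least $\min(A,K)$ letters, so we may assume that
its gaps exceed $2c$. Let $w_1,w_2$ be the tame segments obtained by deleting
either end box. Suppose $W_\nu(w)$ contains a kind of step that occurs in
neither $W_\nu(w_1)$ nor $W_\nu(w_2)$. Such a step is among the first $c$ and
among the last $c$, so $|W_\nu(w)|\le2c$. We contradict this in both possible
cases.

Suppose first that the longest string has length $l>K$ and lies in
$\mu^{(a)}$. Then $a<M$. The word $W_{a,l}$ has a north step for $w$ but not
for $w_1,w_2$, while $p_{a,l}=\la_a-\la_{a+1}>2c$.

Otherwise let $a\ge A$ be the largest index violating (\ref{eq:frozen}). The
two sides have the same size and parts $\le\la_{a+1}\le N$. So for some
$l<\la_{a+1}$ the number $d=E_{a,l}-\sum_{i>a}\min(l,\la_i)$ is nonzero. Since
$\la'_{l+1}\ge a+1$, we have $m_{a+1,l}=\la'_l-\la'_{l+1}>2c$, and
$\la_{a+2}\ge l$ holds for $w$, $w_1$ and $w_2$. Hence $p_{a+1,l}$ equals $d$
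for $w$ and vanishes for $w_1,w_2$. Thus $W_{a+1,l}$ has an east step only for
$w$, and its length exceeds $2c$.
\end{proof}

Put $\Nd_0=\Nd\cap([1,A]\times[1,K])$. Let $\F_0\cong\Z^{\Nd_0}$ be the
lattice of integer functions with
\[
f_{a,l}=f_{\min(a,A),\min(l,K)},\qquad
f_{a,l}=f_{a,N}\quad(a\ge M,\ l\ge N),
\]
and let $\F$ be the union of these lattices over all $A,K$. Let $w$ be tame,
and let $f\in\F_0$ agree with $E(w)$ on $\Nd_0$. Since
$E_{A+1,l}=E_{A,l}-\min(l,\la_{A+1})$, we have
\begin{equation}\label{eq:zf}
z(w)=(\sigma(w)-h^{A,\la_{A+1}},0)+\partial f\qquad\text{on }\Nd_0 .
\end{equation}
The following converse allows us to construct paths.

\begin{lemma}\label{le:build}
Take a list of box types $(r,s)\in\Hk$ with $r\le A$, $s\le K$, and let
$\sigma'$ be the sum of their $h^{r,s}$. Let $f\in\F_0$ and
$z'=(\sigma'-h^{A,N},0)+\partial f$. Suppose that $z'_{a,N}$ is vertical and
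nonzero for $M<a\le A$. Then any family of staircases from $0$ to $z'_\nu$
$(\nu\in\Nd_0)$ is the family $W_\nu(w)$ of a tame ballot path $w$ with these
box types.
\end{lemma}

\begin{proof}
The existence of the staircases means $z'\ge0$ on $\Nd_0$. For $a\le A$, give
$\mu^{(a)}$ exactly $(\sD f)_{a,l}$ parts equal to $l$. For $a>A$, obtain
$\mu^{(a)}$ from $\mu^{(a-1)}$ by deleting a largest part. Then $(p,m)=z'$ on
$\Nd_0$. For $a\le A$ the number $p_{a,l}$ is nondecreasing in $l$ beyond
$\Nd_0$, because $E_{a,l}$ is constant there. For $a>A$ it equals
$\min(l,\mu^{(a-1)}_1)-\min(l,\mu^{(a)}_1)$. So all vacancy numbers are
nonnegative. By (\ref{eq:shape}), $\la_{a+1}=\mu^{(a)}_1$ for $a\ge A$ and
$\la_{M+1}=N$. Take the riggings from the staircases for $a\le A$, and zero
for $a>A$. This is a rigged configuration of hook shape satisfying
(\ref{eq:frozen}).
\end{proof}

\begin{lemma}\label{le:step}
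If $w$ is tame, so is $w^-$. Let $w,w'$ be tame with last boxes of the same
type, and suppose
\[
W_\nu(w)=X_\nu Y_\nu,\qquad W_\nu(w')=X'_\nu Y_\nu,\qquad
|Y_\nu|\ge N+4\qquad(\nu\in\Nd_0).
\]
Then $w$ and $w'$ have the same last label. Removing the last letter changes
$E_\nu$ and $Y_\nu$ $(\nu\in\Nd_0)$ in the same way for both paths, and leaves
$X_\nu,X'_\nu$ unchanged.
\end{lemma}

\begin{proof}
By (\ref{eq:tail}), all strings with $a>A$ are singular. Hence, if (B1)
selects a length $\ell$ in $\mu^{(A)}$, it selects the length $\ell$ for
$A\le a<\la'_\ell$ and stops at $\la'_\ell$. The last label is then
$\bar\ell$, and (\ref{eq:frozen}) is preserved. If (B1) stops at some
$a\le A$, neither side of (\ref{eq:frozen}) changes.

The selections for $a\le A$ depend only on the last steps of the $Y_\nu$, so
they agree for $w$ and $w'$. If $N\ge1$, then $p_{A,N}=\la_A-\la_{A+1}\le N$,
so $Y_{A,N}$ has at least two north steps. Thus $\la_{M+1}=\cdots=\la_{A+2}=N$
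for both paths, which is also true for $N=0$. Therefore the selections agree
for $a=A+1$ too, and a stop at $a\le A$ forces $a\le M$ and gives the label
$a$. The labels and the changes of $E$ and $p$ on $\Nd_0$ are therefore the
same.
\end{proof}

\begin{proposition}\label{pr:read}
Let $(w_n)$ and $(w'_n)$ be sequences of tame ballot paths, with $A,K$ fixed.
Assume that $|W_\nu(x)|\to\infty$ as $|x|\to\infty$ for $\nu\in\Nd_0$, where
$x$ ranges over the initial and final segments of the $w_n$. Suppose that the
lists of box types of $w_n$ and $w'_n$, and their words $W_\nu$
$(\nu\in\Nd_0)$, agree up to initial pieces of bounded length. Then $w_n$ and
$w'_n$ agree up to initial pieces of bounded length. The same holds with
``final pieces'' in place of ``initial pieces''.
\end{proposition}

\begin{proof}
Lemma \ref{le:step} can be applied repeatedly until only boundedly many
letters of $w_n$ remain. The labels of a ballot path are its letters, which
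gives the first statement. For the second, apply the first to $w_n^*$ and
$w_n'^*$, using (B3). By evacuation, $w_n$ and $w'_n$ have the same recording
tableau after bounded final pieces are deleted. They then have the same
letters.
\end{proof}

\section{Periodic box-ball system with fermions}\label{sec:per}

\subsection{Time evolution}
Fix $\Pth=B^{r_1,s_1}\ot\cdots\ot B^{r_L,s_L}$ and put
$\sigma=\sum_kh^{r_k,s_k}$. For $b\in\Pth$ and $(r,s)\in\Hk$, the relation
$v\ot b\simeq b'\ot v'$ defines a map $v\mapsto v'$ of the finite set
$B^{r,s}$. Its periodic points are the {\em recurrent carriers}. We call $b$
{\em deterministic} if it has exactly one recurrent carrier $v_{r,s}$ of each
type. The time evolutions are then defined by
\[
v_{r,s}\ot b\simeq T_{r,s}(b)\ot v_{r,s}.
\]

Let $b$ have strictly dominant weight. By Lemma \ref{le:add}(ii) there is a
real function $e$, the {\em energy} of $b$, with $E_\nu(b^n)=ne_\nu+O(1)$. If
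$v\ot b\simeq b'\ot v$ with $v\in B^{r,s}$, then Lemma \ref{le:add} and (B2)
show that $e_{r,s}=\E(v;b)$ and that $b'$ has the same energy. Put
\[
z=(p,m)=(\sigma,0)+\partial e .
\]
By Lemma \ref{le:tame} and (\ref{eq:shape}), we have $e\in\F\ot\mathbb R$,
$z\ge0$, $p_{a,N}=0$ for $a>M$, and
\begin{equation}\label{eq:wt}
\alpha_a=\sum_{k:\,r_k\ge a}s_k+e_{a-1,\infty}-e_{a,\infty},\qquad
\beta_j=e_{\infty,j}-e_{\infty,j-1}.
\end{equation}
An {\em action variable} is any $e$ with these three properties for which
(\ref{eq:wt}) is strictly dominant. Its {\em level set} $\Pth(e)$ consists of
the paths in $\Pth$ of strictly dominant weight and energy $e$. We call $e$
{\em regular} if (\ref{eq:reg}) holds for all $\nu\in\Nd$. Then every
$W_\nu(b^n)$, $\nu\in\Nd$, grows linearly with $n$.

\begin{proposition}\label{pr:car}
Every path in a regular level set is deterministic.
\end{proposition}

\begin{proof}
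Let $v,\tilde v\in B^{r,s}$ be recurrent, so that $v\ot b^k\simeq c\ot v$ and
$\tilde v\ot b^k\simeq\tilde c\ot\tilde v$ for some $k$. The paths
$c,\tilde c$ have the weight of $b^k$. Choose $U$ so that $U\ot c^n\ot v$ and
$U\ot\tilde c^n\ot\tilde v$ are ballot for all $n$. By (B2), their rigged
configurations are those of $U\ot v\ot b^{kn}$ and $U\ot\tilde v\ot b^{kn}$.
They are tame by Lemma \ref{le:tame}. By Lemma \ref{le:add}(ii), their words
$W_\nu$ share final pieces whose lengths tend to infinity with $n$. Applying
Lemma \ref{le:step} $rs$ times gives $v=\tilde v$.
\end{proof}

In particular, a regular $e$ with $\Pth(e)\ne\emptyset$ is integer valued.

\subsection{Action-angle variable}
Let $e$ be regular and integer valued. Consider families
$\Gamma=(\Gamma_\nu)_{\nu\in\Nd}$ of doubly infinite staircases with
$\Gamma_\nu+z_\nu=\Gamma_\nu$, all but finitely many of which are coordinate
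axes. The set of {\em angle variables} is
\[
\J(e)=\{\Gamma\}\,/\,(\Gamma\sim\Gamma+\partial f,\ f\in\F).
\]
We write $[\Gamma]+h$ for the class of $\Gamma+(h,0)$. Note that
$[\Gamma]+\sigma=[\Gamma]$, because $(\sigma,0)=z-\partial e$. For $M=2$,
$N=0$, these are the quasi-periodically extended riggings modulo slides of
\cite{KTT}, drawn as staircases.

From now on $A$ and $K$ are large enough that $e\in\F_0$ and that all boxes
under consideration have height $\le A$ and width $\le K$. Then $\Gamma_{a,l}$
is a horizontal line if $l>K$. It is a vertical line if $a>A$, or if $a>M$ and
$l=N$. These lines can be moved onto the axes one at a time: use $f=h^{r,s}$
for a horizontal $\Gamma_{r,s}$, and
$f_{a,l}=\min(a,r)\delta_{\min(l,N),s}$ for a vertical one. We use only
representatives that consist of axes outside $\Nd_0$. Two of them are
equivalent exactly when they differ by $\partial f$ with $f\in\F_0$.

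\begin{lemma}\label{le:max}
The operator $(\Lp f)_\nu=m_\nu(\sC f)_\nu+p_\nu(\sD f)_\nu$ $(\nu\in\Nd_0)$
on $\F_0\ot\mathbb R$ is invertible.
\end{lemma}

\begin{proof}
Suppose $f$ has a positive maximum, and take a point $(a,l)$ attaining it with
$a+l$ minimal. This point lies in $\Nd_0$, and both $\sC f$ and $\sD f$ are
positive there. By (\ref{eq:reg}), $\Lp f\ne0$. The same applies to $-f$.
\end{proof}

Up to sign, $(\Lp f)_\nu$ is the determinant of the plane vectors
$(\partial f)_\nu$ and $z_\nu$.

\subsection{Direct scattering}
Let $b\in\Pth(e)$. Let $b[t]$ be the path formed by the first $t$ letters of
$b^\infty$, obtained from a large power of $b$ by iterating $w\mapsto w^-$.
The {\em local energy distribution} of $b$, in cumulative form, is
\[
\E_\nu(t)=\E(v_\nu;b[t])\quad(\nu\in\Nd),\qquad
\E_{a,l}(t)=\E_{a,N}(t)\quad(a\ge M,\ l>N).
\]
Put $\zeta(t)=(\sigma(b[t]),0)+\partial\E(t)$. Then
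$\zeta(t+|b|)=\zeta(t)+z$, which extends $\zeta$ to all $t\in\Z$. For
$\nu\in\Nd$, join each $\zeta_\nu(t-1)$ to $\zeta_\nu(t)$ by unit steps, with
south steps first and north steps last. Erase all backtracks from this doubly
infinite walk, and call the result $\Gamma_\nu(b)$. We define
\[
\Phi(b)=[\Gamma(b)].
\]
For $M=2$, $N=0$, the surviving north steps correspond to the ends of the
solitons in \cite{KS}, and their abscissae to the riggings.

By Lemma \ref{le:add}(ii), for any path $u$ the staircases $W_\nu(u\ot b^n)$
converge to a semi-infinite staircase $W_\nu(u\ot b^\infty)$.

\begin{lemma}\label{le:tails}
For each $\nu\in\Nd$ and all large $n$, the walks $W_\nu(u\ot b^\infty)$ and
$\Gamma_\nu(b)+z_\nu(u\ot b^n)$ have a common tail. Consequently
$\Phi(b)\in\J(e)$, and for large $A$ the periodic continuations of the tails
of the $W_\nu(u\ot b^\infty)$ represent
\begin{equation}\label{eq:tails}
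\Phi(b)+\sigma(u)-h^{A,N}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a node $\nu'$. For large $A,K$, the paths $v_{\nu'}\ot b[t]$ and
$u\ot b[t]$ are tame. For large $t$, their words share long final pieces. By
Lemma \ref{le:step}, the last letter changes $E_{\nu'}$ equally in both. By
Lemma \ref{le:add}(i), this change is $\E_{\nu'}(t)-\E_{\nu'}(t-1)$. Hence,
for large $n$,
\[
\zeta_\nu(t)=z_\nu(u\ot b^n\ot b[t])-z_\nu(u\ot b^n)\qquad(t\ge0).
\]
So the forward half of our walk records the steps deleted from and appended to
$W_\nu(u\ot b^n)$ as further letters arrive. Appending it to $W_\nu(u\ot b^n)$
and erasing backtracks gives $W_\nu(u\ot b^\infty)$.

Write one period of the walk as a reduced word $xyx^{-1}$ in the free group on
the two steps, with $y$ cyclically reduced. Then $y$ is nonempty since
$z_\nu\neq0$, and $\Gamma_\nu(b)$ is the walk $\cdots yyy\cdots$ through the
endpoint of $x$. This proves the first claim, and shows that $\Gamma_\nu(b)$
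is a staircase with period $z_\nu$.

Choose $A,K$ so that all $u\ot b^n$ are tame. For $\nu\notin\Nd_0$ and large
$n$, the staircase $W_\nu(u\ot b^n)$ lies on an axis, so $\Gamma_\nu(b)$ is
that axis. On $\Nd_0$, use (\ref{eq:zf}) with $\la_{A+1}=N$.
\end{proof}

\begin{theorem}\label{th:main}
Let $e$ be a regular action variable. Then $\Pth(e)\ne\emptyset$ if and only
if $e$ is integer valued. In that case $\Phi:\Pth(e)\to\J(e)$ is a bijection,
and for every $(r,s)\in\Hk$ the following diagram commutes:
\[
\begin{CD}
\Pth(e)@>{\Phi}>>\J(e)\\
@V{T_{r,s}}VV @VV{+\,h^{r,s}}V\\
\Pth(e)@>{\Phi}>>\J(e)
\end{CD}
\]
In particular, the $T_{r,s}$ are commuting bijections of $\Pth(e)$.
\end{theorem}

The diagram follows at once. If $b'=T_{r,s}(b)$, then
$v_{r,s}\ot b^n\simeq b'^n\ot v_{r,s}$. So
$W_\nu(v_{r,s}\ot b^\infty)=W_\nu(b'^\infty)$ by (B2), and (\ref{eq:tails})
applies. Bijectivity is proved in section \ref{ss:inv}.

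In \cite[section 3.3]{KS}, the riggings are computed after a cyclic shift that
leaves no soliton across the boundary. Such a shift is conjectured there to
exist whenever all $p_j\ge1$. This is not so.

\begin{example}\label{ex:cut}
Take $M=2$, $N=0$ and
\[
b=2222\ot1222\ot1122\ot(1112\ot1122)^{\ot4}\in(B^{1,4})^{\ot11}.
\]
A carrier of capacity $l$ holding $c$ letters $2$, on meeting a box with $j$
of them, takes $H=\min(l-c,j)$ and leaves $\min(c,4-j)$. The periodic carrier
starts with $c=1$ for $l\le2$ and with $c=2$ for $l\ge3$. In the table of
\cite{KS}, the entry $1$ occurs at the following positions.
\[
\begin{array}{c|ccccc}
\text{column}&1&2&3&4,6,8,10&5,7,9,11\\ \hline
\text{rows}&2,4,5,6&7,8,9&1,10&2&1,3
\end{array}
\]
The solitons have lengths $10,3,3,3,2$. The vacancy numbers are
$1,2,5,14,12,10,8,6,4,2,2,\ldots$, all positive. By the grouping rule of
\cite{KS}, the longest soliton runs from column $9$ across the boundary to
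column $3$. Those of length three run from $3$ to $5$, from $5$ to $7$, and
from $7$ to $9$. Hence every cut meets a soliton.
\end{example}

\subsection{Inverse scattering}\label{ss:inv}
We complete the proof of Theorem \ref{th:main}.

\begin{proof}[Injectivity]
Let $\Phi(b)=\Phi(b')$. Choose $U,A,K$ so that all $w_n=U\ot b^n$ and
$w'_n=U\ot b'^n$ are ballot and tame. By Lemma \ref{le:tails}, there is
$f\in\F_0$ such that $W_\nu(U\ot b^\infty)$ and
$W_\nu(U\ot b'^\infty)+(\partial f)_\nu$ have a common tail for each
$\nu\in\Nd_0$. Fix a point on this tail. For large $n$, form the staircase
that follows $W_\nu(w_n)$ up to this point and then follows
$W_\nu(w'_n)+(\partial f)_\nu$ to its end. For $\nu=(a,N)$ with $a>M$, it lies
on the vertical axis.

By (\ref{eq:zf}) and Lemma \ref{le:build}, the spliced staircases belong to a
tame ballot path $w''_n$ with the same box types as $w_n$. Its words agree
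with those of $w'_n$ up to bounded initial pieces, and with those of $w_n$ up
to bounded final pieces. Both $(w_n)$ and $(w'_n)$ satisfy the growth
assumption of Proposition \ref{pr:read}. Hence the middle of $w''_n$ agrees
with both $w_n$ and $w'_n$, and $b=b'$.
\end{proof}

\begin{proof}[Surjectivity]
Represent a given class by $\Gamma$ such that $\Gamma_{a,N}$ is the vertical
axis for $a>M$. Choose points $q_\nu\in\Gamma_\nu$ $(\nu\in\Nd_0)$, with
$q_{a,N}=0$ for $a>M$.

We first construct padding for the two ends. Define $f^0\in\F_0$ by
$(\sD f^0)_{a,l}=a(2A+1-a)$ on $\Nd_0$. For $M<a\le A$ and $l\le N$, we have
$(\sC f^0)_{a,l}=2g_l$, where $g_l=\sum_{k\le N}\min(k,l)$ is strictly
increasing in $l$. Let $\Pth^0$ consist of $2g_N$ boxes of type $(a,1)$ for
each $M<a\le A$, and of sufficiently many for each $a\le M$. Let $\sigma^0$ be
the sum of their $h^{a,1}$. Then $z^0=(\sigma^0,0)+\partial f^0$ has positive
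coordinates on $\Nd_0$, except that the abscissa is zero at $(a,N)$ for $a>M$.
Replacing $\Pth^0$ by a power and $f^0$ by the same multiple, we may assume
$z^0_\nu\pm q_\nu\ge0$.

Apply Lemma \ref{le:build} to $\Pth^0\ot\Pth^{\ot n}\ot\Pth^0\ot B^{A,N}$,
omitting the last factor if $N=0$, and to the function $2f^0+ne$. Here
$z'=2z^0+nz$. We obtain tame ballot paths $w_n$ with
\[
W_\nu(w_n)=X_\nu P_\nu^{\,n}Y_\nu .
\]
In this formula $P_\nu$ is the period of $\Gamma_\nu$ starting at $q_\nu$, and
$X_\nu,Y_\nu$ are fixed words with displacements $z^0_\nu+q_\nu$ and
$z^0_\nu-q_\nu$.

Next we check the growth assumption. Let $x\in\Pth^0\ot\Pth^{\ot k}$ be an
initial segment of $w_n$. It is tame by Lemma \ref{le:step}. Let $f\in\F_0$
agree with $E(x)$ on $\Nd_0$. By Lemma \ref{le:add}(ii), the point $z_\nu(x)$
is within bounded distance of $W_\nu(w_n)$, and hence of the line
$\mathbb Rz_\nu$. By (\ref{eq:zf}), $z(x)=kz+\partial(f-ke)+O(1)$. Therefore
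$\Lp(f-ke)=O(1)$, and Lemma \ref{le:max} gives
\begin{equation}\label{eq:lin}
E(x)=ke+O(1),\qquad z(x)=kz+O(1)\qquad\text{on }\Nd_0,
\end{equation}
uniformly in $k$ and $n$. By Lemma \ref{le:add}(ii), the complementary final
segment $x'$ has $z(x')=(n-k)z+O(1)$.

Thus both parts of Proposition \ref{pr:read} apply to the pair
$(w_n),(w_{n+1})$. Let $c_{n,1},\ldots,c_{n,n}\in\Pth$ be the middle factors
of $w_n$. There is $k_0$ such that $c_{n,i}=c_{n+1,i+1}$ for $i>k_0$, and such
that $w_n$ and $w_{n+1}$ agree from the beginning through $c_{n,n-k_0}$. It
follows that $c_{n+1,i}=c_{n+1,i+1}$ for $k_0<i\le n-k_0$. Hence $w_n$
converges to $u\ot b^\infty$ for some $u\in\Pth^0\ot\Pth^{\ot k_0}$ and
$b\in\Pth$.

The paths $u\ot b^k$ are ballot and tame and satisfy (\ref{eq:lin}). So $b$
has the weight (\ref{eq:wt}) and the energy $e$. Finally,
$W_\nu(u\ot b^\infty)=X_\nu P_\nu^\infty$ has a common tail with
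$\Gamma_\nu+z^0_\nu$. By Lemma \ref{le:tails},
$\Phi(b)=[\Gamma]+h^{A,N}$. Since $[\Gamma]$ was arbitrary, $\Phi$ is onto.
\end{proof}

\subsection{Necessity of regularity}
Letters that do not occur in a path may be deleted from the alphabet. Apart
from this normalization, the next theorem assumes nothing about the weight.

\begin{theorem}\label{th:sharp}
Let $b\in\Pth$ contain every letter. The following are equivalent.
\begin{enumerate}
\item[(a)] The path $b$, and every path reached from it by time evolutions, is
deterministic.
\item[(b)] Some $\mathfrak S_M\times\mathfrak S_N$ translate of $b$ lies in a
regular level set.
\end{enumerate}
Moreover $\mathfrak S_M\times\mathfrak S_N$ commutes with the time evolutions.
\end{theorem}

\begin{proof}
{\em Step 1: Weyl group symmetry} (cf.\ \cite{KTn} for $N=0$). Fix a simple
root of $\mathfrak{gl}_M\oplus\mathfrak{gl}_N$ and suppress its index. Let
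$v\ot b\simeq b'\ot v$ and $d=\vp(b)-\ve(b)$. Comparing $\ve$ on the two sides
gives
\begin{equation}\label{eq:eps}
\ve(v)+(\ve(b)-\vp(v))_+=\max(\ve(b'),\ve(v)-d).
\end{equation}
If $d>0$, the right side must be $\ve(b')$. Put $j=(\vp(v)-\ve(b))_+$. Then
applying $\tilde f^{j+d}$ gives
$\tilde f^jv\ot\tilde f^db\simeq\tilde f^db'\ot\tilde f^jv$. Since
$j=(\ve(\tilde f^jv)-\ve(b'))_+$, the fixed carriers of $b$ inject into those
of its reflection $\tilde f^db$. The case $d<0$ is symmetric, so the two sets
have the same size. The reflection of $b^k$ is the $k$th power of that of $b$,
so the same holds for recurrent carriers. This proves the last assertion and,
with Proposition \ref{pr:car}, that (b) implies (a).

From now on assume (a), and assume that the weight of $b$ is weakly dominant.

{\em Step 2: the weight is strictly dominant.} Suppose $d=0$. By
(\ref{eq:eps}), $\tilde fv$ is a second fixed carrier if $\vp(v)>\ve(b)$, and
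$\tilde ev$ is one if $\ve(v)>\ve(b')$. Hence $\ve(v),\vp(v)\le|b|$. For $d>0$
we also have $\ve(v)\le\ve(b')\le|b|$. An element with bounded $\ve_i$'s has
weight within bounded distance of the highest weight of its component. For
$a<M$, the $\mathfrak{gl}_M$ highest weights in $B^{a,l}$ are $(l^a)+O(1)$.
Thus $\vp_a(v_{a,l})\to\infty$ as $l\to\infty$, which excludes
$\alpha_a=\alpha_{a+1}$. In the same way, $B^{r,j}$ with $r\to\infty$ excludes
$\beta_j=\beta_{j+1}$.

{\em Step 3: degenerate nodes.} Let $e$ be the energy of $b$, and suppose that
$D=\{\nu\in\Nd\mid z_\nu=0\}$ is nonempty. It is finite, because
$p_{a,\infty}=\alpha_a-\alpha_{a+1}$ for $a<M$ and
$m_{\infty,l}=\beta_l-\beta_{l+1}$ for $l\le N$, with $\beta_{N+1}=0$. The
identity (\ref{eq:Q}) also holds for $z$. So if $(a,l)\in D$, then $\Pth$ has
no box of type $(a,l)$, and $p_{a,l\pm1}=m_{a\pm1,l}=0$. In particular,
$(a,N)\in D$ with $a\ge M$ would give $(a+1,N)\in D$, contradicting
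finiteness.

For a path $w$, let $I(w)$ be the sum of those numbers $p_{a,l\pm1}(w)$ and
$m_{a\pm1,l}(w)$, $(a,l)\in D$, whose index is not in $D$. By the last remark,
the terms with index outside $\Nd$ vanish identically. The function $I$ is
nonnegative and additive up to $O(1)$, and $I(c^n)=O(1)$ for $c\in\Pth(e)$.
Let $z_D$ be the restriction of $z$ to $D$. We claim that
\begin{equation}\label{eq:test}
|z_D(w)|\le\text{const}\cdot I(w)\quad
\text{if no box of $w$ has its type in }D .
\end{equation}
Multiply (\ref{eq:Q}) by $c_0-a^2-l^2$, where $c_0$ is so large that this is
positive on $D$ and its neighbours, and sum over $D$. The result gives
$2\sum_{\nu\in D}(p_\nu(w)+m_\nu(w))\le c_0I(w)$.

{\em Step 4: contradiction.} Given a list of box types, let $u$ be the product
of the carriers of the corresponding successive time evolutions of $b$. Then
$u\ot b^n\simeq b'^n\ot u$ with $b'\in\Pth(e)$. Let $\nu\in\Nd\setminus D$. By
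(B2) and Lemma \ref{le:add}(ii), $W_\nu(u)$ less $O(1)$ final steps is an
initial piece of $W_\nu(b'^n)$ for large $n$. Hence $I(u)=O(1)$, uniformly in
the list.

Let $x$ be any path with the same box types as $u$. By (a), each carrier in
turn eventually becomes the recurrent one. So $x\ot b^n\simeq c\ot u$ for
large $n$, with $c\in\Pth^{\ot n}$. If $I(x)=O(1)$, then $I(c)=O(1)$, and
$z_D(c)$ and $z_D(b^n)$ are bounded by (\ref{eq:test}). Thus
$z_D(x)=z_D(u)+O(1)$. We have shown:
\begin{equation}\label{eq:det}
\text{on paths with bounded $I$, the box types determine $z_D$ up to }O(1).
\end{equation}

The system $\sD\delta_1+\sC\delta_2=0$ on $D$, for
$\delta=(\delta_1,\delta_2)$ supported on $D$, has $2|D|$ unknowns and $|D|$
equations. Take a nonzero integer solution, with positive and negative parts
$\delta^\pm$. For a large integer $t$, take $u$ as above with sufficiently
many boxes of each type in or adjacent to $D$. These types lie in $\Hk$ by
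Step 3. Add $t\delta_2^\pm$ strings to the configuration of $u$, and change
the numbers of boxes by $t(\sD\delta^\pm_1+\sC\delta^\pm_2)$, as in the usual
$Q$-system recursion. This adds $t\delta^\pm$ to $z$, and preserves the shape
and $I$. Choosing any riggings, we obtain paths $u^\pm$ with equally many
boxes of each type in $D$.

Order the boxes so that $u^\pm=y^\pm\ot x^\pm$, where $x^+$ and $x^-$ consist
of the boxes with types in $D$, in the same order. Then $I(y^\pm)$ and
$I(x^\pm)$ are bounded, and so is $z_D(y^\pm)$ by (\ref{eq:test}). Hence
$z_D(x^+)-z_D(x^-)=t\delta+O(1)$, with all bounds independent of $t$. This
contradicts (\ref{eq:det}), so $D$ is empty.
\end{proof}

\subsection{State counting and periodicity}
The following extends the counting formula of \cite{KN} used in \cite{KS}. Let
$d_\nu$ be the largest integer such that $z_\nu/d_\nu$ is a lattice vector
preserving $\Gamma_\nu(b)$. Put
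\[
\Lambda_b=\partial\F_0+\bigoplus_{\nu\in\Nd_0}\Z\,z_\nu/d_\nu
\ \subset\ (\Z^2)^{\Nd_0}.
\]

\begin{theorem}\label{th:count}
If $e$ is regular and integer valued, then
\[
|\Pth(e)|=|\det\Lp|\prod_{\nu\in\Nd_0}\frac1{p_\nu+m_\nu}
\binom{p_\nu+m_\nu}{m_\nu}.
\]
For $A\ge r$, the fundamental period of $b\in\Pth(e)$ under $T_{r,s}$ is the
order of $(h^{r,s},0)$ modulo $\Lambda_b$.
\end{theorem}

\begin{proof}
The group $(\Z^2)^{\Nd_0}$ acts on $\J(e)$ by translations, and $\Lambda_b$ is
the stabilizer of $\Phi(b)$. This gives the period. Taking the determinant
with $z_\nu/d_\nu$ at each node shows that $\Lambda_b$ has index
$|\det\Lp|/\prod_\nu d_\nu$. The orbits correspond to families of necklaces
with $p_\nu$ east and $m_\nu$ north steps. The sum of $1/d_\nu$ over the
necklaces at $\nu$ is $\binom{p_\nu+m_\nu}{m_\nu}/(p_\nu+m_\nu)$.
\end{proof}

\begin{example}\label{ex:35}
The path $3213111$ of the introduction has $e_{1,1}=2$, $e_{1,l}=3$ for
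$l\ge2$, and $e_{a,l}=2$ for $a\ge2$. Take $A=3$, $K=2$. At the nodes
$(1,1),(1,2),(2,1),(3,1)$ we have $z=(5,1),(3,1),(0,2),(0,2)$, and
\[
\Lp=\begin{pmatrix}12&-5&-1&0\\-3&5&-1&0\\-2&0&4&-2\\0&0&-2&2\end{pmatrix},
\qquad|\Pth(e)|=140\cdot\tfrac12\cdot\tfrac12=35 .
\]
\end{example}

\subsection{Ultradiscrete theta function}
Assume now that all $r_k=1$, the capacities $s_k$ being arbitrary. Let $e$ be
regular, let $b=b_1\ot\cdots\ot b_L\in\Pth(e)$, and let $\Gamma$ represent
$\Phi(b)$. Define a convex function $V_\nu:\Z\to\Z\cup\{\infty\}$, up to an
additive constant, as follows. It is finite exactly at the heights attained by
$\Gamma_\nu$, and $V_\nu(y)-V_\nu(y-1)$ is the abscissa of the north step
ending at height $y$. Let $(C_{aa'})$ be the $A\times A$ Cartan matrix of type
A with its last diagonal entry changed to $1$. It is positive definite. Put
\begin{gather*}
q(y)=\tfrac12\sum_{(a,l),(a',l')\in\Nd_0}
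C_{aa'}\min(l,l')\,y_{a,l}\,y_{a',l'},\\
\Theta(\xi)=-\min_{y\in\Z^{\Nd_0}}\Bigl\{q(y)+\sum_\nu V_\nu(y_\nu)
+\bigl(\xi-\tfrac12h^{A,N}\bigr)\cdot y\Bigr\}.
\end{gather*}
When all $m_\nu\le1$, this is an ultradiscrete Riemann theta function. For a
letter $x\ne1$, let $h_x=h^{x-1,K}$ if $x$ is even and $h_x=h^{A,j}$ if
$x=\bar j$. Put $\sigma_k=\sum_{i\le k}h^{1,s_i}$ and
\[
\Theta_x(\xi,\xi')=\Theta(-\xi)-\Theta(-\xi')-\Theta(h_x-\xi)+\Theta(h_x-\xi').
\]

\begin{theorem}\label{th:theta}
For large $A$ and $K$, the box $b_k$ contains
$\Theta_x(\sigma_k,\sigma_{k-1})$ letters $\ge x$. The periodic carrier of
type $(1,s)$ contains $\Theta_x(\sigma_k,\sigma_k-h^{1,s})$ such letters when
it leaves $b_k$.
\end{theorem}

By Theorem \ref{th:main}, $T_{r,s}$ $(r\le A)$ adds $h^{r,s}$ to the argument
of $\Theta$, so this solves the initial value problem. For $M=2$, $N=0$ it is
the formula conjectured in \cite[section 3.6]{KS}, with the angle variable
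defined by $\Phi$. We obtain $\Theta$ as a limit of tau functions, an idea due
to \cite{KS1}.

\begin{proof}
The gradient of $q$ at $\sD f$ is $\sC f$ for $f\in\F_0$. Hence replacing
$\Gamma$ by $\Gamma+\partial f$ changes $\Theta$ by an affine function, which
does not affect $\Theta_x$. We may thus take $\Gamma=\Gamma(b)$.

Let $w=U\ot b^{2n}$ and $w_0=U\ot b^n$ be ballot and tame, where $U$ consists
of single letters. Apply (B5) to the copy of $b$ in $w$ that follows $w_0$.

First we minimize over the strings with $a>A$, whose riggings vanish. Let
$\eta_{a,j}$ be the length of column $j$ of $\eta^{(a)}$. The quadratic term
in (B5) is $\frac12\sum_{a\ge0}\sum_j(\eta_{a,j}-\eta_{a+1,j})^2$. Its part
with $a<A$ is $q(y)$, where $y_\nu$ is the number of chosen strings at $\nu$.
Since $i^2\ge i+2(i-1)_+$ for integers $i$, we have for $A<d\le\infty$
\[
\tfrac12\sum_{a\ge A}(\eta_{a,j}-\eta_{a+1,j})^2+\eta_{d,j}
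\ \ge\ \tfrac12\eta_{A,j}+(\eta_{A,j}-d+A)_+ .
\]
Equality holds for all $j$ if each $\eta^{(a+1)}$, $a\ge A$, is $\eta^{(a)}$
with a largest part deleted. This choice is allowed by (\ref{eq:frozen}). So
the tau function at the end of the box $b_k$ equals
\[
-\min_y\Bigl\{q(y)+\sum_\nu V^w_\nu(y_\nu)
+\bigl(\tfrac12h^{A,N}-\sigma(w_0)-\sigma_k\bigr)\cdot y+G_d(y)\Bigr\}.
\]
Here $V^w_\nu(y)$ is the sum of the $y$ smallest riggings at $\nu$. Also
$G_d=h^{d,K}\cdot y$ for $d<M$, and $G_d=\sum_j(\eta_{A,j}-d+A)_+$ for $d>A$.

Substitute $y=m(w_0)+y'$ and use (\ref{eq:zf}) for $w_0$. Up to terms
independent of $y'$ and $d$, the first three summands become the expression
defining $\Theta(-\sigma_k)$, with $\Gamma_\nu$ replaced by
$W_\nu(w)-z_\nu(w_0)$. By Lemma \ref{le:tails}, this staircase coincides with
$\Gamma_\nu$ on any bounded region when $n$ is large.

For even $x$ take $d=x-1$, so that $G_d=h_x\cdot y$. For $x=\bar j$ take $d$
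midway between $\la'_{j+1}(w_0)$ and $\la'_j(w_0)$. Then
$G_d\ge h_x\cdot y-j(d-A)$, with equality for fixed $y'$ and large $n$. In
both cases, for large $n$, the letters $\ge x$ of $b_k$ are exactly those
recorded in rows $>d$.

After the constants are removed, the functions being minimized converge
pointwise to those defining $\Theta(h_x-\sigma_k)$ and, for $d=\infty$,
$\Theta(-\sigma_k)$. By convexity they are bounded below by $q(y')$ plus a
fixed affine function. Hence the minima converge too. The constants cancel in
the double difference of (B5), which proves the first formula.

For the second, take $w_0=U\ot v_{1,s}\ot b^n$ and $w=w_0\ot b^n$. Move the
carrier to just after the box $b_k$, and choose $U$ so that the resulting path
is ballot. By (B2) the same computation applies. The two ends of the carrier
now correspond to $\sigma_k-h^{1,s}$ and $\sigma_k$.
\end{proof}

\section{Summary}\label{sec:sum}
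For every $\mathfrak{gl}(M|N)$ with $M\ge1$ and all rectangular boxes, Theorem
\ref{th:main} linearizes the periodic box-ball system on regular level sets by
means of the local energy distribution. By Theorem \ref{th:sharp}, this covers
every orbit on which the recurrent carriers are unique, up to Weyl group
symmetry and deletion of unused letters. Theorem \ref{th:count} gives the
number of states and the periods, and Theorem \ref{th:theta} gives the
explicit solution for row shaped boxes.

We have not parametrized the remaining level sets. Evolvability in the sense
of \cite{KS} is weaker than our determinism, since it allows, for example,
several carriers with the same output. Such cases, including weight zero for
$\widehat{\mathfrak{sl}}_2$, lie outside Theorem \ref{th:main}.

\appendix
\section{Hook tableaux and combinatorial $R$}\label{app:R}
The alphabet is $1<\cdots<M<\bar N<\cdots<\bar1$, and barred letters are odd.
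The crystal $B^{r,s}$ consists of the $r\times s$ arrays with weakly
increasing rows and columns, with no even letter repeated in a column and no
odd letter repeated in a row \cite{BR,BKK,KO}. It is nonempty exactly when
$(r,s)$ lies in the hook $\Hk=\{(a,l)\mid a\le M\text{ or }l\le N\}$. Its
elements are {\em boxes of type} $(r,s)$. A {\em path} is a tensor product of
boxes. Paths in an alphabet without odd letters are called {\em ordinary}.

The word of a path lists its boxes from left to right. Each box is read by
columns from right to left, and each column from top to bottom. To standardize
it, number the letters in increasing order, equal even letters from last to
first and equal odd letters from first to last. This gives an ordinary path.
Let $Q(w)$ be the recording tableau of the column insertion of its word, and
let $\la(w)\subset\Hk$ be the shape. Conjugate partitions carry a prime.

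We use standard facts on insertion, Greene's theorem and evacuation \cite{F}.
In particular, $Q(w)$ determines the recording tableau of every block of
consecutive letters. That tableau decides whether the block is the word of a
box of a given type.

Given a word, place its letters successively in row $i$ for the letter $i$,
and in column $j$ below row $M$ for the letter $\bar j$. The word is {\em
ballot} if this builds a standard tableau. The rows of that tableau index
decreasing subsequences of the standardized word, and its columns index
increasing ones. By Greene's theorem, it is the recording tableau. So each
standard tableau of shape in $\Hk$ records exactly one ballot word. The {\em
labels} of $w$ are the letters of the ballot path with the same $Q$.

We write $w^*$ for the ballot path with the reversed list of box types whose
recording tableau is the evacuation of $Q(w)$. If the last box of $w$ has type
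$(r,s)$, then $w^-$ is obtained by replacing it with two boxes: its right
$s-1$ columns, and then the top $r-1$ cells of its left column. Empty boxes
are omitted. This deletes the last letter of the word.

The combinatorial $R$ sends $x\ot y\in B^{r,s}\ot B^{r',s'}$ to the unique
$y'\ot x'\in B^{r',s'}\ot B^{r,s}$ with the same insertion tableau. We write
$x\ot y\simeq y'\ot x'$. The local energy $H(x\ot y)$ is the number of cells
of $\la(x\ot y)$ below row $\max(r,r')$. Up to conventions, these are the
rules of \cite[section 7]{KO}. Standardization turns them into the ordinary
ones. Hence $H$, and the effect of $R$ on $Q$, depend only on $Q$ and the box
types.

The usual signature rule, applied to the letters $1,\ldots,M$ and to
$\bar1,\ldots,\bar N$, makes paths into a
$\mathfrak{gl}_M\oplus\mathfrak{gl}_N$ crystal, and $R$ is an isomorphism of
such crystals \cite{BKK,KO}. In our convention $\tilde f(x\ot y)$ acts on $x$
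exactly when $\vp(x)>\ve(y)$. The simple reflections act by
$\tilde f^{\vp-\ve}$ or $\tilde e^{\ve-\vp}$, and generate an action of
$\mathfrak S_M\times\mathfrak S_N$.

\section{Kerov--Kirillov--Reshetikhin bijection}\label{app:rc}
Fix a list of box types $(r_k,s_k)$. A configuration is a sequence of
partitions $\mu^{(a)}$, almost all empty, such that $p=\sigma-\sC E\ge0$. A
part $l$ of $\mu^{(a)}$ is a {\em string}. It carries an integer rigging in
$[0,p_{a,l}]$, and it is {\em singular} if the rigging is $p_{a,l}$. The shape
$\la$ is given by either of
\begin{equation}\label{eq:shape}
\la_a-\la_{a+1}=p_{a,\infty},\qquad
|\mu^{(a)}|=\sum_{i>a}\la_i-\sum_ks_k(r_k-a)_+ .
\end{equation}
Rigged configurations of shape $\la$ are in bijection with ordinary highest
paths of weight $\la$ \cite{KSS}. We use the crystal formulation of
\cite{DS,Sa2}.

To any path $w$ we assign the rigged configuration of the ordinary highest
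path with the same box types and the same $Q$. The $t$th letter of that path
is the row of $t$ in $Q(w)$. In this way ballot paths correspond bijectively
to rigged configurations with shape in $\Hk$. We use the following known
properties.

\begin{enumerate}
\item[(B1)] (Definition of the bijection.) Let the last box of $w$ have type
$(r,s)$, and put $\ell^{(r-1)}=s$. For $a=r,r+1,\ldots$, select in $\mu^{(a)}$
a singular string of minimal length $\ell^{(a)}\ge\ell^{(a-1)}$. Stop at the
first $a$ where there is none. This $a$ is the row of the last entry of
$Q(w)$. The rigged configuration of $w^-$ is obtained by shortening the
selected strings by one and making them singular. The other riggings are kept.

\item[(B2)] The rigged configuration is invariant under $R$
\cite[Lemma 8.5]{KSS}.

\item[(B3)] The paths $w$ and $w^*$ have the same configuration, and their
riggings are related by $J\mapsto p_{a,l}-J$ \cite[section 5]{KSS}. Thus
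$W_\nu(w^*)$ is the reverse of $W_\nu(w)$.

\item[(B4)] If $w$ is an ordinary highest path and $v\in B^{r,s}$ is highest,
then $\E(v;w)=E_{r,s}(w)$ \cite[Proposition 4.1]{Sa2}.

\item[(B5)] Let all $r_k=1$. The $k$th box of an ordinary highest path has
$\tau_{k,\infty}-\tau_{k-1,\infty}-\tau_{k,d}+\tau_{k-1,d}$ letters $>d$,
where
\[
\tau_{k,d}=-\min_\eta\Bigl\{\tfrac12\sum_{a\ge0}\sum_j
(\eta_{a,j}-\eta_{a+1,j})^2+J(\eta)
-\sum_{i\le k}\sum_j\min(s_i,\eta^{(1)}_j)+|\eta^{(d)}|\Bigr\}.
\]
Here $\eta=(\eta^{(a)})$ runs over all subsets of the strings, $J(\eta)$ is
the sum of their riggings, $\eta_{a,j}$ is the length of column $j$ of
$\eta^{(a)}$, and $\eta^{(0)}=\eta^{(\infty)}=\emptyset$
\cite[Theorem 2.1]{KSY}.
\end{enumerate}

Finally, we have
\begin{equation}\label{eq:bound}
\mu^{(a)}_1\le\la_{a+1}.
\end{equation}
This follows by induction on $|w|$. If (B1) stops at $i$, then
$\ell^{(a)}\le\ell^{(i-1)}\le\la_i(w^-)+1=\la_i(w)\le\la_{a+1}(w)$ for
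$r\le a<i$.

\end{document}
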